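\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cyclic Codes of Positive Rate Have Sublinear Designed Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\C$ be a cyclic code of length $n$ and fixed positive rate over a fixed finite field. We prove that the Schur product of $\C$ with any linear code of fixed positive rate, over any extension field, has minimum distance $o(n)$. Consequently, $\C$ lies in no alternant, Goppa or algebraic-geometry code whose designed distance is linear in $n$, and no error-correcting pair corrects a constant fraction of errors in $\C$. No compatibility between the cyclic shift and the curve or the pair is assumed. We also prove that the van Lint--Wilson shift bound and the Roos bound of $\C$ are $o(n)$. Thus none of these algebraic methods can produce asymptotically good cyclic codes. The proof combines a density increment argument on the defining set with a growth lemma for subspaces that holds in every characteristic. The corresponding question for the true minimum distance remains open.
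\end{abstract}

\section{Introduction}
Cyclic codes go back to Prange \cite{Prange}. They owe much of their success to the discovery by Hocquenghem \cite{Hoc} and by Bose and Ray-Chaudhuri \cite{BRC} that a lower bound on the minimum distance can be prescribed in advance through the zeros of the generator polynomial. This designed distance also governs the number of errors that the classical decoders correct.

Whether there is an \emph{asymptotically good} family of cyclic codes over a fixed field, that is, one with unbounded length and with rate and relative distance bounded away from zero, is among the oldest open questions in coding theory \cite[Research Problem~9.2]{MS}. Lin and Weldon \cite{LW} proved that primitive BCH codes are not good. The same is known for lengths with bounded prime factors \cite{Berman}, for affine-invariant codes \cite{Kasami}, and for cyclic codes that are LDPC or locally testable \cite{BSS}. In the other direction, Berlekamp and Justesen \cite{BJ} reached distance of order $n/\sqrt{\log n}$ at positive rate under a form of Artin's conjecture, and Evra, Kowalski and Lubotzky \cite{EKL} gave heuristic evidence that good cyclic codes exist.

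In what follows, $q$ is a prime power, $n$ is coprime to $q$ unless we say otherwise, and $m$ is the multiplicative order of $q$ modulo $n$. In particular, $m>\log_q n$. A BCH code with Bose distance $d_B$ is contained in a generalized Reed--Solomon code of minimum distance $d_B$ over $\F_{q^m}$. This suggests a notion of designed distance for an arbitrary nonzero linear code $\C\subseteq\F_q^n$. We let $d^*(\C)$ be the largest Goppa designed distance of an algebraic-geometry (AG) code that contains $\C$. The AG code may be defined over any extension of $\F_q$, on any curve, and with any choice of points and column multipliers. Then $d^*(\C)$ is at most the minimum distance $d(\C)$, and it is at least the designed distance of every presentation of $\C$ as a BCH, alternant or Goppa code. For a BCH code we have
\begin{equation*}
d(\C)\geq d^*(\C)\geq d_B(\C).
\end{equation*}

The Bose distance can be far from the truth. Extending examples of Kasami and Tokura \cite{KT}, Zheng, Yang, Zhang, Yan and Xiong \cite{ZYZYX} showed that $d-d_B$ is unbounded even for primitive narrow-sense BCH codes, which refutes a conjecture recorded by Charpin \cite{Charpin}; see also \cite{Zheng}. Several stronger estimates are available for cyclic codes, notably those of Hartmann and Tzeng \cite{HT} and Roos \cite{Roos}, and the shift bound $d_S(\C)$ of van Lint and Wilson \cite{vLW,PelShift}. On the decoding side, the error-correcting pairs of Pellikaan \cite{PelPairs} and K\"otter \cite{Kotter} unify the classical algebraic decoders, and they decode many cyclic codes beyond the BCH bound \cite{DK}.

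Curves of large genus offer a further possibility. Subfield subcodes of the codes of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ} have positive rate and $d^*$ linear in $n$ over every fixed field, and Stichtenoth \cite{StiTrans} constructed good AG codes with a transitive automorphism group. Cyclic AG codes have been studied mainly in the case where the shift is induced by an automorphism of the curve \cite{CCPT}. There a geometric obstacle is known: abelian covers of a fixed curve have few rational points compared with their genus \cite{FPS}. That argument does not apply when the shift is not induced by the curve, or when only a subcode is cyclic. Since every linear code can be realized on some curve \cite{PSW}, the general question has to be phrased in terms of the designed distance.

\begin{problem}
Is there a family of cyclic codes over a fixed field, with unbounded length and with rate bounded away from zero, for which the designed distance $d^*$, the shift bound, the Roos bound, or the radius of an error-correcting pair grows linearly with the length?
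\end{problem}

We show that the answer is negative. For linear codes $\C$ and $\D$ of the same length, let $\C*\D$ denote their \emph{Schur product}, the span of all coordinatewise products of a word of $\C$ with a word of $\D$.

\begin{theorem}\label{main}
Let $0<R\leq1$, and let $\C$ be a $q$-ary cyclic code of length $n$ and dimension at least $Rn$. Suppose that $m\geq2$, and set
\begin{equation}\label{eps}
\eps=\frac{12\sqrt{\ln(4/R)}}{(R\ln m)^{1/6}}.
\end{equation}
Then every nonzero linear code $\D$ of length $n$ over any extension field of $\F_q$ satisfies
\begin{equation}\label{product}
\min\bigl\{\dim\D,\ d(\C*\D)\bigr\}\leq\eps n.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[(a)] $d^*(\C)\leq2\eps n+1$.
\item[(b)] If $\C$ has a $t$-error-correcting pair over some extension field, then $t<\eps n$.
\item[(c)] $d_S(\C)\leq2\eps n$.
\end{enumerate}
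\end{theorem}

The code $\D$ in \eqref{product} need not be cyclic, and neither the AG codes in (a) nor the pairs in (b) need have any symmetry. The Roos bound $d_R(\C)$, which contains the BCH and Hartmann--Tzeng bounds as special cases, is easier to handle. Under the same hypotheses it satisfies
\begin{equation}\label{roos}
d_R(\C)\leq\frac{9n}{R^2m^{1/4}}.
\end{equation}
Over a fixed field we obtain the following statement, which includes repeated-root codes.

\begin{corollary}\label{fixed}
Fix $q$ and $R>0$. For $q$-ary cyclic codes $\C$ of rate at least $R$ and arbitrary length $n\to\infty$, the left side of \eqref{product}, the designed distance $d^*(\C)$, and the radius of every error-correcting pair are all
\begin{equation*}
O\left(\frac{n}{(\log\log n)^{1/6}}\right).
\end{equation*}
If $\gcd(n,q)=1$, the same holds for $d_S(\C)$ and $d_R(\C)$.
\end{corollary}

Thus, if good cyclic codes exist, then their minimum distance exceeds each of these estimates by a constant fraction of the length. Theorem~\ref{main} is uniform in $q$, and so it also settles the problem for growing alphabets. For any $q$ and $n$, the narrow-sense BCH code with designed distance $\lfloor n/(2m)\rfloor+1$ has rate at least $1/2$. Hence a sequence of pairs $(q,n)$ admits cyclic codes with rate and $d^*/n$ bounded away from zero \emph{if and only if $m$ stays bounded}.

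Taking $\D=\C$ in \eqref{product} gives $d(\C*\C)\leq\eps n$ as soon as $\eps<R$. Squares of cyclic codes were investigated by Cascudo \cite{Cascudo} with secure computation in mind. Good binary codes with good squares exist \cite{Ran}, but we now see that they cannot be cyclic.

The proof has two ingredients. The first is combinatorial. The set of nonzeros of $\C$ is invariant under multiplication by $q$, so each of its large Fourier coefficients has a short orbit. A density increment argument in the manner of Roth \cite{Roth}, together with a variant of Chang's lemma \cite{Chang}, then yields a large residue class on which the nonzeros behave like a random set. The second ingredient is linear algebra. If a subspace has large minimum distance, then adding the product of $\D$ with a random character enlarges it substantially. We prove this by a submodularity argument of the kind used by Hamidoune \cite{Ham} and, for subspaces, by Bachoc, Serra and Z\'emor \cite{BSZ}. If \eqref{product} were false, the two ingredients would build a subspace of $\C*\D$ of dimension larger than $n$.

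Section~\ref{prelim} fixes the notation and recalls the bounds under discussion. Section~\ref{aux} proves the auxiliary lemmas, and Section~\ref{proof} derives Theorem~\ref{main} from them. Section~\ref{concl} discusses what remains open. The proofs of \eqref{roos} and Corollary~\ref{fixed} are given in Section~\ref{append} (Appendix).

\section{Preliminaries}\label{prelim}

\subsection{Cyclic codes and Schur products}
Extending the field of scalars changes neither the dimension nor the minimum distance of a linear code, and it commutes with Schur products. We may therefore work over an algebraically closed field $\K\supseteq\F_q$. We write $\C_{\K}$ for the $\K$-span of a code $\C$, and $\mathbf{u}*\mathbf{v}$ for the coordinatewise product of two vectors. Coordinates are numbered from $0$ to $n-1$.

Let $\beta\in\K$ have order $n$, and let $\Z_n=\Z/n\Z$. If $\C$ is a cyclic code with generator polynomial $g(x)$, its \emph{defining set} and its \emph{set of nonzeros} are
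\begin{equation*}
T(\C)=\{a\in\Z_n:g(\beta^a)=0\}\quad\text{and}\quad N(\C)=\Z_n\setminus T(\C).
\end{equation*}
We have $|N(\C)|=\dim\C$. For $a\in\Z_n$, put
\begin{equation}\label{chi}
\chi_a=\bigl(1,\beta^{-a},\beta^{-2a},\ldots,\beta^{-(n-1)a}\bigr)\in\K^n.
\end{equation}
Up to a scalar, this is the coefficient vector of $(x^n-1)/(x-\beta^a)$. Hence
\begin{equation}\label{chars}
\chi_a\in\C_{\K}\ \text{ for all }a\in N(\C),\qquad\text{and}\qquad\chi_a*\chi_b=\chi_{a+b}.
\end{equation}

\subsection{Cyclotomic cosets and residue classes}
The $q$-cyclotomic coset of $a\in\Z_n$ is $C_a=\{aq^i:i\geq0\}$. We call a set $\Sigma\subseteq\Z_n$ \emph{closed} if $q\Sigma=\Sigma$. Both $T(\C)$ and $N(\C)$ are closed. The next proposition says that short cosets are rare.

\begin{proposition}\label{short}
For each integer $j\geq1$, at most $nj/m$ elements $a\in\Z_n$ satisfy $q^ja=a$. Consequently, for each real $y>0$, at most $ny^2/m$ elements satisfy $|C_a|\leq y$.
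\end{proposition}

\begin{proof}
The number in the first assertion is $s=\gcd(n,q^j-1)$. The powers of $q^j$ take at least $m/j$ values modulo $n$, and all of them are congruent to $1$ modulo $s$. Hence $m/j\leq n/s$. Summing over $j\leq y$ gives the second assertion.
\end{proof}

For a divisor $e$ of $n$, a \emph{class modulo $e$} is a set $X=x+e\Z_n$. Its size is $r=n/e$. For $\Sigma\subseteq\Z_n$ and nonempty sets $A,B\subseteq\Z_n$, define
\begin{equation*}
p_\Sigma(A,B)=\frac{|\{(a,b)\in A\times B:a+b\in\Sigma\}|}{|A|\,|B|}.
\end{equation*}

For a function $f:\Z_r\to\mathbb{C}$, put $\omega=\exp(2\pi\sqrt{-1}/r)$ and $\widehat f(\xi)=\frac1r\sum_zf(z)\omega^{-\xi z}$, so that $f(z)=\sum_\xi\widehat f(\xi)\omega^{\xi z}$. For a nonempty set $A\subseteq\Z_r$, put $\mu_A(\xi)=\frac1{|A|}\sum_{a\in A}\omega^{\xi a}$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{\xi}|\widehat f(\xi)|^2=\frac1r\sum_z|f(z)|^2\quad\text{and}\quad\sum_\xi|\mu_A(\xi)|^2=\frac r{|A|}.
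\end{equation}

\subsection{Algebraic-geometry codes and error-correcting pairs}
Consider a smooth irreducible projective curve over $\K$, distinct points $P_0,\ldots,P_{n-1}$ on it, a divisor $G$ supported away from these points, and nonzero scalars $v_0,\ldots,v_{n-1}$. Let $L(G)$ be the Riemann--Roch space of $G$. The associated \emph{AG code} is
\begin{equation}\label{ag}
\mathcal{E}=\bigl\{\bigl(v_0f(P_0),\ldots,v_{n-1}f(P_{n-1})\bigr):f\in L(G)\bigr\},
\end{equation}
and its \emph{designed distance} is $n-\deg G$. Codes defined by residues of differentials can be written in this form with the same designed distance \cite[Sec.~2.2]{StiBook}. Generalized Reed--Solomon codes arise in genus zero, and alternant, Goppa and BCH codes are their subfield subcodes. By definition, $d^*(\C)$ is the largest value of $n-\deg G$ over all $\K$ and all codes \eqref{ag} that contain $\C$.

A \emph{$t$-error-correcting pair} for $\C$ is a pair $(\mathcal{A},\mathcal{B})$ of linear codes over an extension field such that $\mathcal{A}*\mathcal{B}$ is orthogonal to $\C$ and
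\begin{equation*}
\dim\mathcal{A}>t,\qquad d(\mathcal{B}^\perp)>t,\qquad d(\mathcal{A})+d(\C)>n.
\end{equation*}
We call $t$ its \emph{radius}.

\subsection{The shift bound and the Roos bound}
Let $Z\subseteq\Z_n$. The sets that are \emph{independent} with respect to $Z$ are generated by three rules.
\begin{enumerate}
\item The empty set is independent.
\item If $I$ is independent, $I\subseteq Z$ and $a\notin Z$, then $I\cup\{a\}$ is independent.
\item If $I$ is independent and $c\in\Z_n$, then $c+I$ is independent.
\end{enumerate}
Let $w(Z)$ be the largest size of an independent set. The \emph{shift bound} \cite{vLW,PelShift} is the lower bound on $d(\C)$ given by
\begin{equation*}
d_S(\C)=\min\{w(Z):Z\text{ is closed and }T(\C)\subseteq Z\subsetneq\Z_n\}.
\end{equation*}

\begin{proposition}\label{triangle}
An independent set of size $w$ can be listed as $a_1,\ldots,a_w$ in such a way that, for suitable distinct $b_1,\ldots,b_w\in\Z_n$,
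\begin{equation}\label{tri}
a_j+b_j\notin Z\ \text{ for all }j,\qquad\text{and}\qquad a_i+b_j\in Z\ \text{ for all }i<j.
\end{equation}
\end{proposition}

\begin{proof}
We follow the rules. For the second rule, append $a_{w+1}=a$ and $b_{w+1}=0$. For the third rule, replace each pair $(a_j,b_j)$ by $(a_j+c,b_j-c)$. The $b_j$ are distinct, because $a_i+b_i\notin Z$ and $a_i+b_j\in Z$ whenever $i<j$.
\end{proof}

A nonempty subset of $\Z_n$ is \emph{consecutive} if it is an arithmetic progression whose difference is coprime to $n$. Suppose that $U$ and $V'$ are consecutive, that $V\subseteq V'$ is nonempty with $|V'|<|U|+|V|$, and that $U+V\subseteq T(\C)$. Roos \cite{Roos} proved that then $d(\C)\geq|U|+|V|$. The \emph{Roos bound} $d_R(\C)$ is the largest such value, or $1$ if there is none.

\section{Auxiliary results}\label{aux}
We begin with the growth lemma. It does not require $n$ to be coprime to $q$.

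\begin{lemma}\label{growth}
Let $r$ divide $n$, let $\zeta\in\K$ have order $r$, and put $\psi_j=(1,\zeta^j,\ldots,\zeta^{(n-1)j})$ for $j\in\Z_r$. Let $0<\theta<1$, and let $Y\subseteq\K^n$ be a subspace in which every nonzero vector has weight greater than $(\theta+1/r)n$. Then every nonzero subspace $\D\subseteq\K^n$ satisfies
\begin{equation*}
\frac1r\sum_{j\in\Z_r}\bigl(\dim(Y+\psi_j*\D)-\dim Y\bigr)>\theta\dim\D.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\pi:\K^n\to\K^n/Y$ be the quotient map. For a subspace $W\subseteq\K^n$, define
\begin{equation*}
\Phi(W)=\theta\dim W-\frac1r\sum_{j\in\Z_r}\dim\pi(\psi_j*W).
\end{equation*}
We have to show that $\Phi(\D)<0$, so assume that $\Phi(\D)\geq0$.

Any linear map $\sigma$ satisfies $\sigma(W+W')=\sigma W+\sigma W'$ and $\sigma(W\cap W')\subseteq\sigma W\cap\sigma W'$. Therefore
\begin{equation}\label{super}
\Phi(W+W')+\Phi(W\cap W')\geq\Phi(W)+\Phi(W').
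\end{equation}
The function $\Phi$ takes finitely many values. Among the subspaces that maximize it, choose one, say $W$, of largest dimension. Then $\Phi(W)\geq0$. We also have $W\neq0$. This is clear if $\Phi(W)>0$, and otherwise $\D$ is itself a maximizer.

Since $\Phi(\psi_1*W)=\Phi(W)$, inequality \eqref{super} shows that $W+\psi_1*W$ is a maximizer. By the choice of $W$, it follows that $\psi_1*W=W$. Hence $\psi_j*W=W$ for all $j$, and the inequality $\Phi(W)\geq0$ becomes
\begin{equation}\label{smallimage}
\dim\pi(W)\leq\theta\dim W.
\end{equation}

Multiplication by $\psi_1$ is a diagonal operator with $r$ eigenspaces. The $i$-th eigenspace consists of the vectors supported on the $n/r$ positions congruent to $i$ modulo $r$. Being invariant, $W$ is the direct sum of its intersections with these eigenspaces. Put $k=\lfloor\theta r\rfloor+1\leq r$, and let $W'$ be the sum of the $k$ intersections of largest dimension. Then
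\begin{equation*}
\dim W'\geq\frac kr\dim W>\theta\dim W.
\end{equation*}
By \eqref{smallimage}, the map $\pi$ is not injective on $W'$, so $W'$ contains a nonzero vector of $Y$. Its weight is at most $kn/r\leq(\theta+1/r)n$, contrary to the hypothesis on $Y$.
\end{proof}

The next lemma is a version of Chang's lemma \cite{Chang} for chains of subgroups.

\begin{lemma}\label{chang}
Let $\gamma,\eta>0$, and let $B\subseteq\Z_r$ satisfy $|B|\geq\gamma r$. Suppose that $\xi_1,\ldots,\xi_k\in\Z_r$ satisfy $|\mu_B(\xi_i)|\geq\eta$, and that no $\xi_i$ lies in the subgroup generated by $\xi_1,\ldots,\xi_{i-1}$. Then $k\leq2\eta^{-2}\ln(1/\gamma)$.
\end{lemma}

\begin{proof}
Choose complex numbers $c_i$ of modulus one with $c_i\mu_B(\xi_i)=|\mu_B(\xi_i)|$, and put $x_i(z)=\operatorname{Re}(c_i\omega^{\xi_iz})$. Let
\begin{equation*}
H_i=\{z\in\Z_r:\xi_1z=\cdots=\xi_iz=0\},\qquad H_0=\Z_r.
\end{equation*}
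By hypothesis, the character $z\mapsto\omega^{\xi_iz}$ is nontrivial on $H_{i-1}$. So on each coset of $H_{i-1}$, the function $x_i$ has mean zero, while $x_1,\ldots,x_{i-1}$ are constant. We have $\exp(\eta x)\leq\cosh\eta+x\sinh\eta$ for $|x|\leq1$. Applying this to $x_k,\ldots,x_1$ in turn gives
\begin{equation*}
\frac1r\sum_{z\in\Z_r}\exp\Bigl(\eta\sum_{i=1}^kx_i(z)\Bigr)\leq(\cosh\eta)^k\leq\exp(k\eta^2/2).
\end{equation*}
The mean of $\sum_ix_i$ on $B$ is at least $k\eta$. By Jensen's inequality, the terms with $z\in B$ contribute at least $\gamma\exp(k\eta^2)$ to the left side. Comparing the two estimates proves the lemma.
\end{proof}

We can now find a class on which a closed set is well distributed, while controlling the period of that class under multiplication by $q$.

\begin{lemma}\label{regular}
Let $0<\rho,\alpha,\gamma<1$, and let $\Sigma\subseteq\Z_n$ be a closed set with $|\Sigma|\geq\rho n$. Then there are a class $X$, of size $r$ say, and a positive integer $M$ with the following properties.
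\begin{enumerate}
\item[(i)] We have $q^MX=X$ and
\begin{equation*}
\ln M\leq\frac{640}{\rho\alpha^2}\cdot\ln\frac1\rho\cdot\ln\frac1\gamma\cdot\ln\frac{64}{\rho^2\alpha\gamma}.
\end{equation*}
\item[(ii)] If $A+B\subseteq X$, $|A|\geq\alpha r$ and $|B|\geq\gamma r$, then $p_\Sigma(A,B)\geq\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from $X=\Z_n$ and $M=1$, and we refine $X$ for as long as (ii) fails. Suppose that the current class $X=x+e\Z_n$ has size $r$, that $q^MX=X$, and that the density $\rho'=|\Sigma\cap X|/r$ is at least $\rho$. Suppose also that $A$ and $B$ violate (ii).

Since $A+B\subseteq X$, we can write $A=y+eA_0$ and $B=x-y+eB_0$ with $y\in\Z_n$ and $A_0,B_0\subseteq\Z_r$. Let $f$ be the indicator function of $\{z\in\Z_r:x+ez\in\Sigma\}$. Then
\begin{equation}\label{fail}
\sum_{\xi\in\Z_r}\widehat f(\xi)\mu_{A_0}(\xi)\mu_{B_0}(\xi)=p_\Sigma(A,B)<\frac{\rho'}2.
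\end{equation}
Put $\eta_1=\rho\sqrt{\alpha\gamma}/8$ and $\eta_2=\sqrt{\rho\alpha}/8$, and let
\begin{equation*}
\Gamma=\{\xi\in\Z_r:|\widehat f(\xi)|\geq\eta_1\text{ and }|\mu_{B_0}(\xi)|\geq\eta_2\}.
\end{equation*}
By \eqref{parseval} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\sum_{\xi\notin\Gamma}\bigl|\widehat f(\xi)\mu_{A_0}(\xi)\mu_{B_0}(\xi)\bigr|\leq\frac{\eta_1}{\sqrt{\alpha\gamma}}+\eta_2\sqrt{\frac{\rho'}\alpha}\leq\frac{\rho'}4.
\end{equation}

We first find a smaller class on which $\Sigma$ is denser. Let $\Xi$ be the subgroup generated by $\Gamma$, let $s=|\Xi|$, and put
\begin{equation*}
F(z)=\sum_{\xi\in\Xi}\widehat f(\xi)\omega^{\xi z}.
\end{equation*}
Then $F(z)$ is the mean of $f$ on $z+s\Z_r$, and the mean of $F$ on $\Z_r$ is $\rho'$. By \eqref{fail} and \eqref{tail}, the mean of $F(a+b)$ over $(a,b)\in A_0\times B_0$ is less than $3\rho'/4$. So for some $b\in B_0$ we have
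\begin{equation*}
\sum_{z\in b+A_0}\bigl(\rho'-F(z)\bigr)>\frac{\rho'|A_0|}4\geq\frac{\alpha\rho'r}4.
\end{equation*}
Since $F-\rho'$ sums to zero, there is $z_0\in\Z_r$ with $F(z_0)\geq(1+\alpha/4)\rho'$. In other words, $\Sigma$ has density at least $(1+\alpha/4)\rho'$ on the class
\begin{equation*}
X'=x+ez_0+es\Z_n.
\end{equation*}

We next bound the period of $X'$. Put $Q=q^M$. In the coordinate $z$, multiplication by $Q$ acts on $X$ as an affine bijection $\phi$ of $\Z_r$, and its iterates have the form $\phi^j(z)=Q^jz+c_j$. Since $\Sigma$ is closed, we have $f\circ\phi^j=f$. Substituting $\phi^j(z)$ for $z$ in the definition of $\widehat f$ gives
\begin{equation}\label{invariance}
\widehat f(\xi)=\omega^{-\xi c_j}\widehat f(Q^j\xi).
\end{equation}
Let $\xi\in\Gamma$, and let $\ell$ be the size of its orbit under multiplication by $Q$. By \eqref{invariance}, the function $|\widehat f|$ is constant on this orbit, so \eqref{parseval} gives $\ell\leq\eta_1^{-2}$. Since $\widehat f(\xi)\neq0$, equation \eqref{invariance} with $j=\ell$ also gives $\xi c_\ell=0$. Therefore
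\begin{equation}\label{fixedchar}
\xi\phi^\ell(z)=\xi z\quad\text{for all }z\in\Z_r.
\end{equation}

Choose generators $\xi_1,\ldots,\xi_k\in\Gamma$ of $\Xi$, each outside the subgroup generated by the previous ones. Lemma~\ref{chang} gives $k\leq2\eta_2^{-2}\ln(1/\gamma)$. Let $L$ be the product of the sizes of their orbits. Then
\begin{equation}\label{onestep}
\ln L\leq k\ln\bigl(\eta_1^{-2}\bigr)\leq\frac{128}{\rho\alpha}\cdot\ln\frac1\gamma\cdot\ln\frac{64}{\rho^2\alpha\gamma}.
\end{equation}
By \eqref{fixedchar}, we have $\xi\phi^L(z)=\xi z$ for every generator $\xi$, and hence for every $\xi\in\Xi$. Taking $\xi=r/s$ shows that $\phi^L(z)\equiv z\pmod s$ for all $z$. Thus $q^{ML}X'=X'$.

We now replace $(X,M)$ by $(X',ML)$. Each replacement multiplies the density by at least $1+\alpha/4$, and $\ln(1+\alpha/4)\geq\alpha/5$. So the process stops after at most $5\alpha^{-1}\ln(1/\rho)$ replacements. At that point (ii) holds, and (i) follows from \eqref{onestep}.
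\end{proof}

When $m$ is large, the bound on $M$ allows us to choose a large class.

\begin{corollary}\label{class}
Let $0<R\leq1$ and $m\geq2$, and let $N\subseteq\Z_n$ be a closed set with $|N|\geq Rn$. Let $\eps$ be given by \eqref{eps}, and suppose that $\eps<\tau\leq1$. Then there is a class $X$ of size $r>2/\tau$ such that $p_N(A,B)\geq R/4$ whenever
\begin{equation}\label{sizes}
A+B\subseteq X,\qquad|A|\geq\frac{\tau r}4,\qquad|B|\geq\Bigl(\frac R4\Bigr)^{5/\tau^2}r.
\end{equation}
\end{corollary}

\begin{proof}
Let $\Sigma=\{a\in N:|C_a|>\sqrt{Rm/2}\}$. This set is closed, and Proposition~\ref{short} gives $|\Sigma|\geq Rn/2$. Apply Lemma~\ref{regular} with
\begin{equation*}
\rho=R/2,\qquad\alpha=\tau/4,\qquad\gamma=(R/4)^{5/\tau^2}.
\end{equation*}
Since $p_N\geq p_\Sigma$, it only remains to prove that $r>2/\tau$.

Put $\lambda=\ln(4/R)\geq\ln4$. Then $\ln(1/\rho)\leq\lambda$, $\ln(1/\gamma)=5\lambda/\tau^2$, and
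\begin{equation*}
\ln\frac{64}{\rho^2\alpha\gamma}=\ln64+2\lambda+\ln\frac1\tau+\frac{5\lambda}{\tau^2}\leq\frac{11\lambda}{\tau^2}.
\end{equation*}
Hence property (i) gives
\begin{equation*}
\ln M\leq\frac{20480\cdot55\,\lambda^3}{R\tau^6}<1.2\cdot10^6\,\frac{\lambda^3}{R\tau^6}.
\end{equation*}
Property (ii) with $A=X-X$ and $B=X$ shows that $X$ contains some $a\in\Sigma$. The coset $C_a$ lies in $X\cup qX\cup\cdots\cup q^{M-1}X$, and so $\sqrt{Rm/2}<Mr$. If $r\leq2/\tau$, this yields
\begin{equation*}
\ln m<2\ln M+\ln\frac8{R\tau^2}<\bigl(2.4\cdot10^6+8\bigr)\frac{\lambda^3}{R\tau^6}<\frac{12^6\lambda^3}{R\tau^6}.
\end{equation*}
This says that $\tau<\eps$, contrary to our assumption.
\end{proof}

Finally, we need the fact, essentially due to Pellikaan \cite{PelPairs}, that over a large enough field an AG code has an error-locating code up to half its designed distance, whatever the genus. We give a proof in the form that we use.

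\begin{lemma}\label{aglemma}
Let $\mathcal{E}$ be the code \eqref{ag}, and let $t$ be an integer with $1\leq t\leq n$ and $2t\leq n-\deg G$. Then there is a code $\D\subseteq\K^n$ with $\dim\D\geq t$ such that every nonzero word of $\mathcal{E}*\D$ has weight greater than $t$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of the curve, and let $\Omega$ be a canonical divisor. Let $\mathcal{S}$ be the finite set consisting of the divisor $-\sum_iP_i$ and the divisors $G-\sum_{i\in I}P_i$ with $|I|=n-t$. Each of them has degree at most $-t$.

We claim that for $0\leq j\leq g+t-1$ there is an effective divisor $F$ of degree $j$, supported away from the $P_i$, such that
\begin{equation}\label{vanish}
L(E+F)=0\quad\text{for all }E\in\mathcal{S}.
\end{equation}
For $j=0$, take $F=0$. Suppose that $F$ has been found for some $j\leq g+t-2$, and let $E\in\mathcal{S}$. The Riemann--Roch theorem gives
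\begin{equation*}
\dim L(\Omega-E-F)=g-1-\deg(E+F)\geq1.
\end{equation*}
For all but finitely many points $P$, subtracting $P$ lowers this dimension by one, and then the Riemann--Roch theorem gives $L(E+F+P)=0$. Since $\K$ is algebraically closed, the curve has infinitely many points. So a single point $P$, distinct from the $P_i$, works for every $E\in\mathcal{S}$. This proves the claim.

Take $F$ of degree $g+t-1$, and let $\D$ be the code obtained by evaluating $L(F)$ at the $P_i$. By \eqref{vanish}, the evaluation map is injective, so $\dim\D=\dim L(F)\geq t$. Every word of $\mathcal{E}*\D$ has the form $(v_if(P_i))_i$ with $f\in L(G+F)$. If its weight is at most $t$, then $f$ vanishes at $n-t$ of the points, and \eqref{vanish} forces $f=0$.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $N=N(\C)$. There are four steps. We prove \eqref{product} first and deduce (a) and (b) from it. Part (c) is then obtained directly from Corollary~\ref{class}.

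{\bf Step 1.} We prove \eqref{product}. After extending scalars, we may assume that $\D\subseteq\K^n$. Put
\begin{equation*}
\tau=\frac1n\min\{\dim\D,\ d(\C*\D)\}\leq1,
\end{equation*}
and suppose that $\tau>\eps$. Let $X$ be a class of size $r>2/\tau$ given by Corollary~\ref{class}. Let $H=X-X$ be the subgroup of order $r$, and put $J=\lfloor4/\tau^2\rfloor+1$. Note that $J\leq5/\tau^2$.

We choose elements $a_1,\ldots,a_J\in H$ one at a time. Once $a_1,\ldots,a_j$ have been chosen, we set
\begin{equation*}
B_j=\{b\in X:a_i+b\in N\text{ for }1\leq i\leq j\}\quad\text{and}\quad Y_j=\sum_{i=1}^j\chi_{a_i}*\D.
\end{equation*}
We shall maintain the inequalities
\begin{equation}\label{induction}
|B_j|\geq\Bigl(\frac R4\Bigr)^jr\quad\text{and}\quad\dim Y_j\geq\frac{j\tau^2n}4.
\end{equation}
They hold for $j=0$, where $B_0=X$ and $Y_0=0$.

Suppose that \eqref{induction} holds for some $j<J$, and take any $b\in B_j$. By \eqref{chars},
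\begin{equation*}
\chi_b*Y_j=\sum_{i=1}^j\chi_{a_i+b}*\D\subseteq\C*\D.
\end{equation*}
Multiplication by $\chi_b$ preserves weights. So every nonzero vector of $Y_j$ has weight at least $\tau n$, which exceeds $(\tau/2+1/r)n$. The vectors $\chi_a$ with $a\in H$ are precisely the $r$ vectors considered in Lemma~\ref{growth}. That lemma, with $\theta=\tau/2$, shows that the numbers
\begin{equation*}
\delta_a=\dim(Y_j+\chi_a*\D)-\dim Y_j,\qquad a\in H,
\end{equation*}
have mean greater than $(\tau/2)\dim\D$. Put
\begin{equation*}
A=\{a\in H:\delta_a\geq(\tau/4)\dim\D\}.
\end{equation*}
Since $\delta_a\leq\dim\D$ for all $a$, the same mean is at most $(|A|/r+\tau/4)\dim\D$. Therefore $|A|>\tau r/4$.

The sets $A$ and $B_j$ now satisfy \eqref{sizes}, so $p_N(A,B_j)\geq R/4$. Hence there is $a_{j+1}\in A$ such that $a_{j+1}+b\in N$ for at least $R|B_j|/4$ elements $b\in B_j$. With this choice,
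\begin{equation*}
|B_{j+1}|\geq\frac R4|B_j|\quad\text{and}\quad\dim Y_{j+1}\geq\dim Y_j+\frac\tau4\dim\D\geq\dim Y_j+\frac{\tau^2n}4.
\end{equation*}
This proves \eqref{induction} for $j+1$.

For $j=J$ we obtain $\dim Y_J>n$, which is impossible. Thus $\tau\leq\eps$, and \eqref{product} holds.

{\bf Step 2.} We prove (a). Let $\mathcal{E}$ be an AG code that contains $\C$ and has designed distance $d^*(\C)$. Put $t=\lfloor d^*(\C)/2\rfloor$. We have $t\leq n$ because $d^*(\C)\leq d(\C)$, and we may assume that $t\geq1$. Let $\D$ be the code given by Lemma~\ref{aglemma}. Since $\C*\D\subseteq\mathcal{E}*\D$, we have
\begin{equation*}
\dim\D\geq t\quad\text{and}\quad d(\C*\D)>t.
\end{equation*}
It follows from \eqref{product} that $t\leq\eps n$, and so $d^*(\C)\leq2\eps n+1$.

{\bf Step 3.} We prove (b). Let $(\mathcal{A},\mathcal{B})$ be a $t$-error-correcting pair for $\C$. The condition that $\mathcal{A}*\mathcal{B}$ is orthogonal to $\C$ is equivalent to $\C*\mathcal{A}\subseteq\mathcal{B}^\perp$. Hence
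\begin{equation*}
\dim\mathcal{A}>t\quad\text{and}\quad d(\C*\mathcal{A})\geq d(\mathcal{B}^\perp)>t.
\end{equation*}
Applying \eqref{product} with $\D=\mathcal{A}$ gives $t<\eps n$.

{\bf Step 4.} We prove (c). Since $d_S(\C)\leq n$, we may assume that $\eps<1/2$. Put $\tau=4\eps/3$, and let $X$ be a class modulo $e$, of size $r=n/e>2/\tau$, given by Corollary~\ref{class}. Taking $A=e\Z_n$ and $B=X$ in that corollary shows that $N\cap X\neq\varnothing$. Define
\begin{equation*}
Z=\Z_n\setminus\bigcup_{u\geq0}q^u(N\cap X).
\end{equation*}
This set is closed, and $T(\C)\subseteq Z\subsetneq\Z_n$. It therefore suffices to prove that $w(Z)\leq2\eps n$.

Let $w=w(Z)$, and let $a_1,\ldots,a_w$ and $b_1,\ldots,b_w$ be as in Proposition~\ref{triangle}. For $1\leq j\leq w$, put
\begin{equation*}
A^{(j)}=\{a_i:i<j,\ a_i\equiv a_j\!\!\pmod e\}\quad\text{and}\quad B^{(j)}=\{b_i:i>j,\ b_i\equiv b_j\!\!\pmod e\}.
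\end{equation*}
We claim that for each $j$, one of these two sets has fewer than $\tau r/4$ elements.

Suppose that both have at least $\tau r/4$ elements. By \eqref{tri}, we have $A^{(j)}+B^{(j)}\subseteq Z$. Also $a_j+b_j\notin Z$, so $a_j+b_j$ lies in the class $q^uX$ for some $u$. That class then contains all of $A^{(j)}+B^{(j)}$. The sets $A=q^{-u}A^{(j)}$ and $B=q^{-u}B^{(j)}$ consequently satisfy
\begin{equation*}
A+B\subseteq X\cap Z=X\setminus N,
\end{equation*}
and so $p_N(A,B)=0$. On the other hand, they satisfy \eqref{sizes}, because $(R/4)^{5/\tau^2}\leq4^{-1/\tau}\leq\tau/4$. This contradicts Corollary~\ref{class} and proves the claim.

For each residue modulo $e$, at most $\lceil\tau r/4\rceil$ indices $j$ have $a_j$ in that residue class and $|A^{(j)}|<\tau r/4$. The same count applies to $b_j$ and $B^{(j)}$. Since $\tau r>2$, we have $\lceil\tau r/4\rceil<3\tau r/4$. The claim now gives
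\begin{equation*}
w\leq2e\Bigl\lceil\frac{\tau r}4\Bigr\rceil<\frac{3\tau n}2=2\eps n,
\end{equation*}
which proves (c).
\end{proof}

\section{Conclusion and Remarks}\label{concl}
We have shown that, at a fixed positive rate over a fixed field, a cyclic code cannot obtain a linear minimum distance from an alternant or AG code containing it, from an error-correcting pair, or from the BCH, Hartmann--Tzeng, Roos or shift bounds. Over varying fields, linear designed distance is possible exactly when $m$ is bounded, and in that case BCH codes already achieve it.

We have not decided whether asymptotically good cyclic codes exist. An estimate like ours, uniform in $q$, cannot hold for $d(\C)$ itself. Indeed, if $n$ is prime, then Chebotarev's theorem on the minors of the Fourier matrix implies that all cyclic codes of length $n$ are MDS outside finitely many characteristics; see \cite{EKL}. Taking for $q$ a sufficiently large prime of order $(n-1)/2$ modulo $n$, one obtains quadratic residue codes with
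\begin{equation*}
d(\C)\geq n/2\quad\text{but}\quad d^*(\C)=o(n)\ \text{ and }\ d_S(\C)=o(n).
\end{equation*}
Over a fixed field, Theorem~\ref{main} places no restriction on probabilistic arguments, on character sum estimates, or on concatenation with long inner codes whose distance is known by other means.

Our estimates are asymptotic, and we have not optimized the constants or the exponent $1/6$. For fixed $q$ and $R<1$, BCH codes reach $d^*$ of order $n/\log n$, while Corollary~\ref{fixed} gives the upper bound $O(n/(\log\log n)^{1/6})$. It would be interesting to know whether $d^*(\C)\leq n/(\log n)^c$ holds for some $c>0$ and all large $n$.

\section{Appendix}\label{append}
We prove here the estimate for the Roos bound and the statement over a fixed field.

\begin{proof}[Proof of \eqref{roos}]
Write $N=N(\C)$ and $\Delta=3nm^{-1/4}$. We first show that every consecutive set $I$ satisfies
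\begin{equation}\label{disc}
|N\cap I|\geq R|I|-\Delta.
\end{equation}
A unit multiple of a closed set is closed, so we may assume that $I$ has difference $1$. Let $f$ be the indicator function of $N$ on $\Z_n$, and represent each nonzero $\xi\in\Z_n$ by an integer with $|\xi|\leq n/2$. Fourier inversion and the bound $|\sum_{z\in I}\omega^{\xi z}|\leq n/(2|\xi|)$ give
\begin{equation}\label{discsum}
|N\cap I|\geq R|I|-\sum_{\xi\neq0}|\widehat f(\xi)|\frac n{2|\xi|}.
\end{equation}

Let $\xi\neq0$ and $j=|C_\xi|$. Multiplication by $q^j$ fixes the subgroup generated by $\xi$ pointwise, and this subgroup has at least $n/|\xi|$ elements. Proposition~\ref{short} therefore gives $j\geq m/|\xi|$. Since $\widehat f$ is constant on $C_\xi$, it follows from \eqref{parseval} that $|\widehat f(\xi)|\leq\sqrt{|\xi|/m}$.

Put $k=\lfloor\sqrt m\rfloor$. The terms with $|\xi|\leq k$ contribute at most
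\begin{equation*}
\frac n{\sqrt m}\sum_{\xi=1}^k\frac1{\sqrt\xi}\leq2nm^{-1/4}
\end{equation*}
to the sum in \eqref{discsum}. By the Cauchy--Schwarz inequality and \eqref{parseval}, the remaining terms contribute at most
\begin{equation*}
\Bigl(\sum_{\xi>k}\frac{n^2}{2\xi^2}\Bigr)^{1/2}\leq\frac n{\sqrt{2k}}\leq nm^{-1/4}.
\end{equation*}
This proves \eqref{disc}.

Now let $U$, $V$ and $V'$ be as in the definition of the Roos bound. A translate of $U$ is disjoint from $N$, so \eqref{disc} gives $|U|\leq\Delta/R$. A translate of $V'$ contains fewer than $|U|$ elements of $N$, so \eqref{disc} also gives $R|V|\leq|U|+\Delta$. Hence $|U|+|V|\leq3\Delta/R^2$, which is \eqref{roos}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
If $\gcd(n,q)=1$, all assertions follow from Theorem~\ref{main}, inequality \eqref{roos}, and $m>\log_qn$. For a general length it is enough to bound the left side of \eqref{product}, since Steps 2 and 3 use nothing else about $\C$.

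Let $p$ be the characteristic, and write $n=p^sn_0$ with $p\nmid n_0$. The check polynomial $h(x)=(x^n-1)/g(x)$ has degree at least $Rn$. Its roots are $n_0$-th roots of unity, each of multiplicity at most $p^s$. We distinguish two cases.

\emph{Case 1:} $n_0\geq\sqrt n$. Let $\beta$ have order $n_0$, and put $N=\{a\in\Z_{n_0}:h(\beta^a)=0\}$. This set is closed, and $|N|\geq Rn_0$. Define $\chi_a\in\K^n$ for $a\in\Z_{n_0}$ by \eqref{chi}. For $a\in N$, the polynomial $(x^n-1)/(x-\beta^a)$ is a multiple of $g(x)$, so \eqref{chars} still holds. Step 1 uses only \eqref{chars}, Lemma~\ref{growth}, and Corollary~\ref{class}, which we now apply with modulus $n_0$. Hence \eqref{product} holds with $m$ equal to the order of $q$ modulo $n_0$. This order exceeds $\frac12\log_qn$, which gives the required bound.

\emph{Case 2:} $n_0<\sqrt n$. Some root $\zeta$ of $h(x)$ has multiplicity at least $Rp^s$. Let $p^u$ be the largest power of $p$ not exceeding this multiplicity, so that $p^u>Rp^{s-1}$. Then $\C_{\K}$ contains the word
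\begin{equation*}
\frac{x^n-1}{(x-\zeta)^{p^u}}=\frac{x^n-1}{x^{p^u}-\zeta^{p^u}},
\end{equation*}
whose weight is $n/p^u<p\sqrt n/R$. Some cyclic shift of this word has a nonzero product with a given nonzero word of $\D$. Therefore $d(\C*\D)<p\sqrt n/R$, which is stronger than required.
\end{proof}

\end{document}
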